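# Semi-inclusive deep-inelastic scattering beyond the Wandzura–Wilczek-type approximation: decoupling of the $\bar qgq$ terms at $N_c=3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$Q$ behavior of the error of the Wandzura–Wilczek-type approximation for all eight twist-3 structure functions of semi-inclusive deep-inelastic scattering. We assume next-to-leading-power factorization and use the one-loop evolution kernel with its full color dependence. We prove that, at fixed impact parameter, the omitted $\bar qgq$ terms decrease relative to the twist-2 functions as $\alpha_s(Q)^{E_0/\beta_0}$, with $3.076<E_0<3.097$. The exponent is sharp. It is the same for all 16 twist-3 distributions and all 4 twist-3 fragmentation functions, for every flavor and every $x$ and $z$. The proof needs no Gaussian Ansatz and no expansion in $1/N_c$. It covers soft-gluon poles and negative momentum fractions, where the kernel is not Hermitian.

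## 1 Introduction

Semi-inclusive deep-inelastic scattering (SIDIS) at small transverse momentum is described by transverse momentum dependent distributions (TMDs) and fragmentation functions (FFs). At order $1/Q$ there are eight structure functions, which involve 16 twist-3 TMDs and 4 twist-3 FFs [1]. The equations of motion split each of these 20 functions into a part fixed by twist-2 functions and a $\bar qgq$ part, called a tilde function.

Bastami et al. [2] evaluated the complete cross section with all tilde functions set to zero, in analogy with the Wandzura–Wilczek (WW) relation for $g_2$ [3]. They used Gaussian TMDs without TMD evolution and assumed an uncertainty of 40%. They stressed that the approximation is uncontrolled and that its behavior under evolution needed further work.

The theory has since advanced considerably. Factorization formulas at next-to-leading power were derived, assuming that Glauber exchanges cancel [4–6]. The one-loop evolution of the $\bar qgq$ correlators is known [4, 7]. The WW-type terms were extended to higher powers of $1/Q$ [8, 9], but these extensions do not estimate the $\bar qgq$ terms.

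The closest result on the $\bar qgq$ terms is due to Rodini and Vladimirov [7]. They showed that the evolution of the twist-3 TMDs closes for $N_c\to\infty$, as it does for collinear twist-3 distributions [10]. At finite $N_c$ it does not close [7, 11].

A related problem arises for $B$ mesons. Braun, Manashov and Offen [12] solved the evolution of the twist-3 distribution amplitude at large $N_c$. They found a universal logarithmic suppression relative to the WW term and computed the first $1/N_c$ correction to its exponent. Similar kernels occur for subleading currents in soft-collinear effective theory [13]. In those problems all momentum fractions are positive.

Here we obtain the asymptotics for SIDIS at $N_c=3$. The main difficulty is that the gluon in a TMD can carry a fraction $\xi<0$ or $\xi>1$ of the momentum of the quark–gluon pair. The kernel is complex there, and the hard coefficient has a pole inside the integration region. We show that neither feature changes the asymptotic exponent.

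We first write the structure functions in impact-parameter space (Sec. 2), then specify the evolution and state the result (Sec. 3). The proof treats $0<\xi<1$ (Sec. 4) and then the remaining fractions (Sec. 5). Consequences and limitations follow (Sec. 6), and we conclude in Sec. 7. The appendices contain the kernel computations.

## 2 SIDIS structure functions in impact-parameter space

### 2.1 Structure functions, TMDs and FFs

We use the conventions of Sec. 2 of Ref. [2], with nucleon mass $M$ and hadron mass $m_h$. Bessel transforms turn convolutions into products [14]. For a structure function multiplying a harmonic with $n\phi_h$, for a TMD and for an FF, we define

$$
\hat F=\int d^2P_{hT}\,J_n\Big(\frac{bP_{hT}}z\Big)F,\qquad
f(x,b)=\frac1{n!}\int d^2k_\perp\Big(\frac{k_\perp}M\Big)^nJ_n(bk_\perp)f,
$$
$$
D(z,b)=\int d^2P_\perp\Big(\frac{P_\perp}{zm_h}\Big)^nJ_n\Big(\frac{bP_\perp}z\Big)D. \tag{2.1}
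$$

We take $n=0$ for $f_1,g_1,h_1,e,e_L,h,h_L,f_T,g_T,D_1,\tilde E,\tilde H$. We take $n=2$ for $h_{1T}^\perp,f_T^\perp,g_T^\perp$, and $n=1$ for the other functions. Each convolution $\mathcal C[\omega fD]$ in the structure functions of Ref. [2] then becomes

$$\langle\!\langle fD\rangle\!\rangle=|C_1|^2\,x\sum_ae_a^2\,f^a(x,b)D^a(z,b),$$

where we have included the leading-power hard factor $|C_1|^2$.

The twist-3 structure functions form four complex combinations,

$$
\begin{aligned}
G_U&=\tfrac Q{2M}\big(\hat F_{UU}^{\cos\phi_h}-i\hat F_{LU}^{\sin\phi_h}\big),&
G_0&=\tfrac Q{2M}\big(\hat F_{UT}^{\sin\phi_S}+i\hat F_{LT}^{\cos\phi_S}\big),\\
G_L&=\tfrac Q{2M}\big(\hat F_{LL}^{\cos\phi_h}-i\hat F_{UL}^{\sin\phi_h}\big),&
G_2&=\tfrac Q{2M}\big(\hat F_{UT}^{\sin(2\phi_h-\phi_S)}+i\hat F_{LT}^{\cos(2\phi_h-\phi_S)}\big).
\end{aligned}\tag{2.2}
$$

Inserting the tree-level expressions [1, 2] gives

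$$
G_j=\langle\!\langle\,p_jD_1+q_jH_1^\perp+u_j\tilde d+w_j\tilde\eta\,\rangle\!\rangle. \tag{2.3}
$$

Here $\tilde d=\frac{m_h}{zM}(\tilde D^\perp-i\tilde G^\perp)$ and $\tilde\eta=\frac{m_h}{zM}(\tilde H+i\tilde E)$. The remaining functions are listed below, together with the harmonic $n_j$.

| $j$ | $n_j$ | $u_j$ | $w_j$ | $p_j/x$ | $q_j/x$ |
|---|---|---|---|---|---|
| $U$ | 1 | $f_1$ | $-h_1^\perp$ | $-f^\perp-ig^\perp$ | $h-ie$ |
| $L$ | 1 | $g_1$ | $ih_{1L}^\perp$ | $-g_L^\perp-if_L^\perp$ | $-e_L-ih_L$ |
| $0$ | 0 | $-\frac12(f_{1T}^\perp+ig_{1T}^\perp)$ | $-h_1$ | $f_T-ig_T$ | $-\frac12(h_T-h_T^\perp-ie_T-ie_T^\perp)$ |
| $2$ | 2 | $-\frac12(f_{1T}^\perp-ig_{1T}^\perp)$ | $-h_{1T}^\perp$ | $f_T^\perp-ig_T^\perp$ | $\frac12(h_T+h_T^\perp-ie_T+ie_T^\perp)$ |

### 2.2 The WW-type terms

The WW-type relations of Ref. [2] multiply twist-2 TMDs by powers of $k_\perp$. Using $kJ_{n\pm1}(bk)=(\mp\partial_b+n/b)J_n(bk)$, all 16 equations of motion for massless quarks become

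$$
p_j=\frac1M\Big(\partial_b+\frac{1-n_j}b\Big)u_j+\tilde p_j,\qquad
q_j=\frac1M\Big(\partial_b+\frac{n_j}b\Big)w_j+\tilde q_j. \tag{2.4}
$$

We write $G_j^{\rm WW}$ for (2.3) with the ten complex tilde functions $\tilde p_j,\tilde q_j,\tilde d,\tilde\eta$ set to zero. At the scales $\mu^2=\zeta=\bar\zeta=Q^2$, which we use throughout, this is the kinematic term of the factorization formula [6].

All twist-2 TMDs and FFs evolve from $Q_0$ to $Q$ by a common factor $r(b,Q)$. It satisfies

$$\partial_b\ln r=-\partial_b\mathcal D\,\ln(Q^2/Q_0^2), \tag{2.5}$$

where $\mathcal D$ is the Collins–Soper kernel in the convention of Ref. [7]. All twist-2 structure functions therefore evolve by the factor $S=r^2|C_1(Q)|^2/|C_1(Q_0)|^2$.

## 3 The $\bar qgq$ terms and their evolution

### 3.1 Quark–gluon–quark correlators

Each complex tilde function is an integral

$$\tilde f=\int\frac{d\xi}{\xi-i0}\,T(\xi). \tag{3.1}$$

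Here $T$ is a component of a correlator in which one quark field is replaced by $\gamma_\mu gF^{\mu+}q$, with $\mu$ transverse (and $+\to-$ for FFs). The gluon carries the fraction $\xi$ of the momentum of this pair, and the quark carries $\bar\xi=1-\xi$. We use the correlators with the special rapidity divergence subtracted [6, 7].

For FFs the support of $T$ is $[0,1]$. For TMDs it is $[-R,1+R]$ with $R=(1-x)/x$. The Wilson line prescribes $\xi-i0$ and $\bar\xi-i0$. Conjugate correlators have the opposite sign and follow by complex conjugation.

We call $T$ *regular* if it is square integrable away from $\xi=0$, and if near $\xi=0$ it can be written as $T_1+T_2$, where:

- $T_1/\xi$ is square integrable;
- $T_2$ is holomorphic in a lower half-disc and continuous up to its boundary, except possibly at $\xi=0$.

The $i0$ prescription means that the $T_2$ term is integrated along a small semicircle below zero.

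Every square-integrable $T$ with $|T(\xi)-T(0)|=O(|\xi|^{1/2+\epsilon})$ is regular. The soft-gluon pole $T(0)$ is thus arbitrary. Powers of $\ln(\xi-i0)$ are also allowed, as are jumps and logarithms at the soft-quark point $\xi=1$.

### 3.2 The evolution kernel

The one-loop kernel is given in Eqs. (2.14)–(2.19) of Ref. [7]. It renormalizes the quark–gluon operator, so it is common to all TMDs and FFs. The rapidity evolution is the same as at twist 2 and is contained in $r$.

The contraction with $\gamma_\mu$ removes the last term of their Eq. (2.19), since $\gamma^\mu\gamma^\nu\gamma_\mu=0$ in two dimensions. It gives a factor 2 in the double integrals. The displacements of the two fields in that equation map a gluon fraction $\xi$ to $\bar\alpha\xi+\beta\bar\xi$.

We let the evolution act on the coefficient in (3.1) instead of on $T$. This gives

$$
\tilde f(Q)=r\int\frac{d\xi}{\xi-i0}\,C(\xi,\tau)\,T(\xi;Q_0),\qquad
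\partial_\tau C=-\mathbb HC,\qquad C(\xi,0)=1, \tag{3.2}
$$

where

$$\tau=-\frac{\ln L}{\beta_0},\qquad L=\frac{\alpha_s(Q)}{\alpha_s(Q_0)},\qquad \beta_0=\tfrac{11}3N_c-\tfrac23n_f>0 .$$

With $c(\xi)=C(\xi)/\xi$, the kernel is

$$
\begin{aligned}
\frac{(\mathbb HC)(\xi)}\xi={}&N_c\int_0^1\frac{d\alpha}\alpha\Big[2c(\xi)-\bar\alpha^2c(\bar\alpha\xi)-\bar\alpha\,c(\xi+\alpha\bar\xi)\Big]+\Big[N_c\ln\xi-\frac{\ln\bar\xi}{N_c}\Big]c(\xi)\\
&-2\int_0^1d\alpha\,\bar\alpha\Big[N_c\int_0^{\bar\alpha}d\beta+\frac1{N_c}\int_{\bar\alpha}^1d\beta\Big]\,c(\bar\alpha\xi+\beta\bar\xi).
\end{aligned}\tag{3.3}
$$

Take $C=1$ and multiply by $\xi$. The single integral then equals $1-\ln\xi/\bar\xi$. The two double integrals, including the factor 2, equal $-\xi\ln\xi/\bar\xi$ and $1+\bar\xi\ln\bar\xi/\xi$. Hence

$$\mathbb H1=V(\xi)=N_c-\frac1{N_c}\Big(1+\frac{\ln\bar\xi}\xi\Big). \tag{3.4}$$

This provides a check of (3.3). Divide the one-loop hard coefficients $\mathbb C_R$ and $\mathbb C_I$ of Ref. [6] by $|C_1|^2$ and set $u_2=-x\xi$. Their logarithmic term, relative to the tree-level coefficient, is $-\frac{\alpha_s}{4\pi}V\ln(Q^2/\mu^2)$, including the imaginary part.

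For $N_c\to\infty$, $V$ is constant and $C=L^{N_c/\beta_0}$. This is the large-$N_c$ closure of Ref. [7]. At finite $N_c$, $V$ is smaller than $N_c$ for $\xi<0$, diverges at $\xi=1$ and is complex for $\xi>1$. The asymptotic decay rate cannot be read off from it.

### 3.3 The cross section with its remainder

**Theorem.** *Let $N_c=3$. Assume the factorization formula (2.3), with tilde functions evolving according to (3.2) from correlators that are regular at $Q_0$. There are a number $E_0$ with*

$$3.076<E_0<3.097 \tag{3.5}$$

*and a nonzero function $C_0(\xi)$, both independent of the input, with the following property. Fix $x,z\in(0,1)$ and $b>0$, and take any $E$ with*

$$E_0<E<E_c\equiv4N_c(1-\ln2)=3.682\ldots$$

*Then, as $Q\to\infty$, every tilde function satisfies*

$$
\tilde f(Q)=r\Big[L^{E_0/\beta_0}\tilde f^{\rm as}+O(L^{E/\beta_0})\Big],\qquad
\tilde f^{\rm as}=\int\frac{d\xi}{\xi-i0}\,C_0(\xi)\,T(\xi;Q_0). \tag{3.6}
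$$

*Consequently the eight twist-3 structure functions are*

$$
G_j(Q)=G_j^{\rm WW}(Q)+S\Big[L^{E_0/\beta_0}\,Y_j+O(L^{E/\beta_0})\Big], \tag{3.7}
$$

*with the $Q$-independent coefficients*

$$Y_j=\langle\!\langle\,\tilde p_j^{\rm as}D_1+\tilde q_j^{\rm as}H_1^\perp+u_j\tilde d^{\rm as}+w_j\tilde\eta^{\rm as}\,\rangle\!\rangle\big|_{Q_0}.$$

*The exponent is sharp: $\tilde f^{\rm as}$ vanishes only if $T$ satisfies one nontrivial linear condition.*

For $n_f=3$ the leading exponent $E_0/\beta_0$ lies between $0.341$ and $0.345$.

## 4 The spectrum for $0<\xi<1$

### 4.1 Hermitian form of the kernel

Equation (3.3) closes on the interval $(0,1)$. Write $\mathbb H=N_c\mathbb H_0+\mathbb H_1/N_c$. Appendix A shows that

$$
(\mathbb H_iC)(\xi)=V_i(\xi)C(\xi)+\frac1{\bar\xi}\int_0^1dv\,S_i(\xi,v)\,[C(\xi)-C(v)]. \tag{4.1}
$$

Here $V_0=1$ and $V_1=-1-\ln\bar\xi/\xi\ge0$. The kernels are symmetric in $\xi$ and $v$:

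$$
S_0=\frac{v\bar\xi}\xi\Big[\frac1{\xi-v}+1+\xi\Big]\quad(v<\xi),\qquad
S_1=\xi v-\frac{(\xi+v-1)_+^2}{\xi v}, \tag{4.2}
$$

where $t_+=\max(t,0)$. Both are nonnegative, the second because $\xi+v-1\le\xi v$.

The operators are therefore symmetric for the norm $\|C\|^2=2\int_0^1\bar\xi\,|C|^2d\xi$, in which $\|1\|=1$. Their quadratic forms are

$$
\langle C,\mathbb H_iC\rangle=2\int\bar\xi\,V_i|C|^2\,d\xi+\iint S_i\,|C(\xi)-C(v)|^2\,d\xi\,dv .
$$

In particular,

$$\mathbb H\ge N_c\mathbb H_0\ge N_c. \tag{4.3}$$

To exhibit the behavior at the endpoints, set $y=\ln(\xi/\bar\xi)$ and $\psi(y)=\xi^{1/2}\bar\xi\,C(\xi)$. Then $\|C\|^2=2\int|\psi|^2dy$, and Appendix A gives

$$
\mathbb H=N_c\Lambda+E_c+\nu\ln(1+e^y)-K,\qquad \nu=N_c+\frac1{N_c}. \tag{4.4}
$$

Here $K$ is the bounded integral operator (A.2), and

$$
(\Lambda\psi)(y)=\int dy'\,\kappa(|y-y'|)\,[\psi(y)-\psi(y')],\qquad \kappa(t)=\frac{e^{-t/2}}{e^t-1}.
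$$

In Fourier space $\Lambda$ multiplies by $2\int_0^\infty\kappa(t)(1-\cos pt)\,dt$. This function is nonnegative and grows like $2\ln|p|$. Thus $\mathbb H$ is a bounded perturbation of the self-adjoint operator

$$\mathbb H_*=N_c\Lambda+E_c+\nu y_+\ \ge E_c, \tag{4.5}$$

defined by closing its quadratic form on smooth functions of compact support.

### 4.2 The lowest eigenvalue

We use one result of Ref. [12]: *the spectrum of $\mathbb H_0$ consists of the simple eigenvalue $1$ and a continuum starting at $4(1-\ln2)$.* See their Eqs. (23)–(30), (33) and (36).

To identify their operator with ours, consider their representation (11). The basis functions $z^{-2j}e^{is/z}$ are conformal inversions of plane waves. The conformally invariant quark–gluon kernel therefore acts on their $\tilde\phi_3(s,u)$ as the integrals in (3.3) act on $c$, with $\xi=\bar u$. Their heavy–light kernels (18) supply $N_c\ln\bar u-N_c^{-1}\ln u$. The remaining terms equal the leading-twist anomalous dimension (13), which drops out of the ratio to leading twist.

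By (4.3) and the min–max principle, the spectral subspace of $\mathbb H$ below $E_c$ has dimension at most one. To see that it is not empty, use the trial function $1$. Expanding in geometric series gives

$$
2\int_0^1\bar\xi\,\frac{-\ln\bar\xi}\xi\,d\xi=\frac{\pi^2}3-2,\qquad
2\int_0^1\bar\xi\,\frac{\ln^2\bar\xi}{\xi^2}\,d\xi=4(\zeta_2-\zeta_3).
$$

From (3.4), the mean and variance of $\mathbb H$ in this state are

$$
m=N_c+\frac{\pi^2/3-3}{N_c}=3.0966\ldots,\qquad
\sigma^2=\frac{4(\zeta_2-\zeta_3)-(\pi^2/3-2)^2}{N_c^2}=0.01197\ldots \tag{4.6}
$$

The value $m$ agrees with the first-order estimate of Ref. [12].

Since $m<E_c$, there is exactly one eigenvalue $E_0\le m$ below $E_c$. The projection $C_0$ of the function $1$ on its eigenspace is nonzero, since otherwise $m\ge E_c$.

For the lower bound we use Temple's inequality [15]. The operator $(\mathbb H-E_0)(\mathbb H-E_c)$ is nonnegative, so $\sigma^2\ge(m-E_0)(E_c-m)$. Therefore

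$$m-\frac{\sigma^2}{E_c-m}\le E_0\le m .$$

The left side is $3.0761\ldots$, which proves (3.5).

## 5 Extension to $\xi<0$ and $\xi>1$

The estimates of Sec. 4 control neither the rest of the support of a TMD nor the pole at $\xi=0$. We treat both by deforming the interval $(0,1)$ into a complex contour that contains $[-R,0)$ and $(1,1+R]$. The method is adapted from complex scaling of Schrödinger operators [16].

### 5.1 The contours

Set $s_0=\ln(1+1/R)$; for FFs any $R>0$ will do. Choose a smooth, odd, nondecreasing function $\chi$ that vanishes only at $0$ and equals $1$ for $s\ge s_0$. Define

$$y_\theta(s)=s+\theta\chi(s),\qquad |\operatorname{Re}\theta|<\delta,\quad-\delta<\operatorname{Im}\theta<\pi+\delta. \tag{5.1}$$

For small $\delta$, the derivative $\dot y=dy_\theta/ds$ has real part at least $1/2$. The curves then stay a positive distance from the cuts $\pm i[\pi,\infty)$, outside which $\ln\xi$ and $\ln\bar\xi$ are holomorphic in $y$.

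At $\theta=i\pi$, the half-line $s\le-s_0$ maps onto $[-R,0)$ with the prescription $\xi-i0$. The half-line $s\ge s_0$ maps onto $(1,1+R]$ with $\bar\xi-i0$. These are the physical prescriptions. Every contour is symmetric under $\xi\leftrightarrow\bar\xi$, so the kernel $S_1$, which contains an integral starting at $v=\bar\xi$, closes on it.

We also introduce a weight with a complex exponent $|a|<5/8$:

$$(U_{\theta,a}\psi)(s)=\dot y^{1/2}\,\bar\xi^{-a}\,\psi(y_\theta(s)). \tag{5.2}$$

For $a=1/2$ the squared $L^2(ds)$ norm of this function is $\int|C|^2\,|d\xi|$ along the contour. For real $\theta$ and imaginary $a$, the map $U_{\theta,a}$ is unitary. We call these the *unitary parameters*.

Appendix B shows that $U_{\theta,a}\mathbb HU_{\theta,a}^{-1}$ extends from the unitary parameters to a family

$$\mathbb H_{\theta,a}=\mathbb H_*+B_{\theta,a}, \tag{5.3}$$

with $\mathbb H_*$ now acting in $s$. The operators $B_{\theta,a}$ are uniformly bounded and holomorphic in $(\theta,a)$, and $B_{\theta,a}\mathbb H_*^{-1}$ is compact.

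### 5.2 Absence of new eigenvalues

By the analytic Fredholm theorem [15], $(\mathbb H_{\theta,a}-\omega)^{-1}$ is meromorphic in $\omega\in\mathbb C\setminus[E_c,\infty)$. We show that its only singularity there is a simple pole at $E_0$.

Let $\mathcal A$ be the span of the functions $e^{-y^2+ipy}$ with real $p$. Write $(f,g)=\int fg\,ds$, without complex conjugation. For $f,g\in\mathcal A$ consider the identity

$$
\big(U_{\theta,-a}f,\,(\mathbb H_{\theta,a}-\omega)^{-1}U_{\theta,a}g\big)=\big(f,(\mathbb H-\omega)^{-1}g\big). \tag{5.4}
$$

It holds for the unitary parameters. For sufficiently negative $\omega$ the left side is holomorphic on the whole parameter domain, so the identity holds for all $(\theta,a)$. At fixed $(\theta,a)$ it then extends meromorphically in $\omega$.

The sets $U_{\theta,\pm a}\mathcal A$ are dense in $L^2(ds)$. Indeed, suppose that $u\in L^2$ annihilates one of them. Then the finite measure $d\mu=u\,\dot y^{1/2}\bar\xi^{\mp a}e^{-y^2}ds$ on the curve satisfies $\int e^{ipy}d\mu=0$ for all real $p$. Integrating over half-lines in $p$ shows that the Cauchy transform $\int d\mu/(y-w)$ vanishes for large $|\operatorname{Im}w|$. By analyticity it vanishes on both sides of the curve. Its $\bar w$ derivative is proportional to $\mu$, so $u=0$.

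It follows that a Laurent coefficient of the resolvent vanishes whenever all its matrix elements in (5.4) vanish. By Sec. 4, the right side of (5.4) has at most a simple pole, located at $E_0$. This proves the claim.

Now write $e^{-\tau\mathbb H_{\theta,a}}$ as a contour integral of the resolvent. Use a small circle around $E_0$ and the boundary of the half-strip

$$\operatorname{Re}\omega\ge E,\qquad|\operatorname{Im}\omega|\le1+\sup\|B_{\theta,a}\| .$$

On the horizontal sides the resolvent has norm at most $1$. On the vertical side it is bounded by continuity. Hence, for $\tau\ge1$,

$$
\big\|e^{-\tau\mathbb H_{\theta,a}}-e^{-\tau E_0}P_{\theta,a}\big\|\le{\rm const}\cdot e^{-\tau E}, \tag{5.5}
$$

uniformly on compact parameter sets. The spectral projector $P_{\theta,a}$ is holomorphic in $(\theta,a)$.

### 5.3 The physical coefficient function

It remains to show that (5.5) describes the function $C$ in (3.2). The initial condition $C=1$ corresponds to $\psi_0=\xi^{1/2}\bar\xi$, and $U_{\theta,a}\psi_0$ is a holomorphic family of $L^2$ vectors. Define

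$$
\varphi(s,\theta)=\frac{\big(e^{-\tau\mathbb H_{\theta,a}}U_{\theta,a}\psi_0\big)(s)}{(U_{\theta,a}\psi_0)(s)} .
$$

For the unitary parameters, $\varphi$ equals $C(\xi,\tau)$ evaluated at $y=y_\theta(s)$. By holomorphy in the parameters, $\varphi$ is therefore independent of $a$ and satisfies

$$\dot y\,\partial_\theta\varphi=\chi\,\partial_s\varphi \tag{5.6}$$

for all $\theta$, as a distribution in $s$.

Put $\theta=it$. For $s\ne0$ the map $(s,t)\mapsto y=s+it\chi(s)$ is a diffeomorphism, and (5.6) is the Cauchy–Riemann equation in $y$. By Weyl's lemma, $\varphi$ is holomorphic in $y$. It continues $C$ from $(0,\frac12)$ below the point $\xi=0$ to $[-R,0)$, and from $(\frac12,1)$ above the point $\xi=1$ to $(1,1+R]$. The same argument, applied to $P_{\theta,a}U_{\theta,a}\psi_0$, continues $C_0$.

The continued function solves (3.2) on these intervals. The integrals in (4.1) have rational kernels and endpoints among $0,1,\xi,\bar\xi$, so continuing in $\xi$ only moves their paths. The uniform bounds on $\int|C|^2|d\xi|$ allow the paths to be rotated about $0$ and $1$. The result is (3.3) with the stated $i0$ prescriptions.

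Set $\Delta C=C(\xi,\tau)-e^{-\tau E_0}C_0(\xi)$. Equation (5.5) with $a=1/2$, taken at $\theta=0$ and at $\theta=i\pi$, gives

$$\Big(\int_{-R}^{1+R}|\Delta C|^2\,d\xi\Big)^{1/2}=O(e^{-\tau E}). \tag{5.7}$$

A small closed semicircle below $\xi=0$ is a compact subset of the open region swept by the contours. The mean-value inequality and (5.5) therefore give $\Delta C=O(e^{-\tau E})$ uniformly on it.

Insert these estimates in (3.2). The part away from $\xi=0$ and the $T_1$ term are bounded by (5.7) and the Cauchy–Schwarz inequality. The $T_2$ term is bounded on the semicircle. Since $e^{-\tau}=L^{1/\beta_0}$, this proves (3.6). Substituting in (2.3) gives (3.7).

Finally, $T=\xi\,C_0^*$ on $(0,1)$ is regular and has $\tilde f^{\rm as}=\int_0^1|C_0|^2d\xi>0$. The functional $\tilde f^{\rm as}$ is thus nontrivial for both TMDs and FFs. This completes the proof. ∎

## 6 Subleading-twist asymmetries at large $Q$

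### 6.1 A scaling law for all eight structure functions

The quantities $X_j=\langle\!\langle u_jD_1+w_jH_1^\perp\rangle\!\rangle$ are leading-twist observables:

$$
\begin{aligned}
X_U&=\hat F_{UU}-\hat F_{UU}^{\cos2\phi_h},&
X_0&=\tfrac12\big(\hat F_{UT}^{\sin(\phi_h-\phi_S)}-i\hat F_{LT}^{\cos(\phi_h-\phi_S)}\big)-\hat F_{UT}^{\sin(\phi_h+\phi_S)},\\
X_L&=\hat F_{LL}+i\hat F_{UL}^{\sin2\phi_h},&
X_2&=\tfrac12\big(\hat F_{UT}^{\sin(\phi_h-\phi_S)}+i\hat F_{LT}^{\cos(\phi_h-\phi_S)}\big)-\hat F_{UT}^{\sin(3\phi_h-\phi_S)}.
\end{aligned}
$$

Wherever $X_j\ne0$, Eqs. (2.4), (2.5) and (3.7) give

$$
\frac{G_j(Q)}{X_j(Q)}=-\frac{\partial_b\mathcal D}M\ln\frac{Q^2}{Q_0^2}
+\frac{G_j^{\rm WW}(Q_0)}{X_j(Q_0)}
+L^{E_0/\beta_0}\frac{Y_j}{X_j(Q_0)}+O(L^{E/\beta_0}). \tag{6.1}
$$

The first two terms are the WW-type prediction. The logarithm cancels in the difference of any two such ratios at the same $b$, whatever their $j$, $x$, $z$ or hadron species. Each difference therefore tends to its $Q$-independent WW-type value, with a correction of order $L^{E_0/\beta_0}$.

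### 6.2 Observables without a WW-type term

It is known that $F_{LU}^{\sin\phi_h}$ has no WW-type term [2]. Equation (2.4) provides a second such observable. In WW-type approximation $q_0$ and $q_2$ are real, and $\operatorname{Im}(p_0+p_2)=-g_{1T}^\perp/(Mb)$. Therefore

$$
N_{LT}=\hat F_{LT}^{\cos\phi_S}+\hat F_{LT}^{\cos(2\phi_h-\phi_S)}+\frac2{Qb}\,\hat F_{LT}^{\cos(\phi_h-\phi_S)} \tag{6.2}
$$

consists only of $\bar qgq$ terms. The theorem gives

$$
\frac{Q\,\hat F_{LU}^{\sin\phi_h}}{\hat F_{UU}}=-\frac{2M\operatorname{Im}Y_U}{\hat F_{UU}(Q_0)}\,L^{E_0/\beta_0},\qquad
\frac{Q\,N_{LT}}{\hat F_{UU}}=\frac{2M\operatorname{Im}(Y_0+Y_2)}{\hat F_{UU}(Q_0)}\,L^{E_0/\beta_0}, \tag{6.3}
$$

up to terms $O(L^{E/\beta_0})$. Testing this $Q$ dependence requires neither a TMD parametrization nor the Collins–Soper kernel.

### 6.3 Limitations

The suppression is slow. For $n_f=3$, halving $\alpha_s$ multiplies $L^{E_0/\beta_0}$ by about $0.79$. The theorem therefore does not imply that the $\bar qgq$ terms are small at fixed-target energies. It is compatible with the discrepancies with data reported in Ref. [2].

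The result holds at leading order in renormalization-group improved perturbation theory, with massless quarks and fixed $n_f$. We have assumed factorization and have not treated the two-loop kernel.

The limit is taken at fixed $x$, $z$ and $b>0$, and we do not claim uniformity as $b\to0$ or $x\to0$. In particular, the theorem says nothing about the $k_\perp$-integrated T-odd sum rules. Nor does it justify the additional collinear relations by which Ref. [2] expresses $g_{1T}^\perp$ and $h_{1L}^\perp$ through $g_1$ and $h_1$.

Finally, we have used the soft-gluon subtraction and the evolution of Refs. [6, 7]. Suppose another treatment of that region changes the correlators by a universal function of $\xi$, $b$ and $Q$ times the twist-2 correlator. This adds $\lambda(b,Q)X_j$ to $G_j$, with one function $\lambda$ common to all channels. By linearity the theorem applies to the remainder. The added term cancels in the differences discussed in Sec. 6.1, while an imaginary part of $\lambda$ would contribute to (6.3).

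## 7 Conclusions

Under the stated assumptions, the WW-type expressions for the twist-3 SIDIS structure functions are the leading terms of an asymptotic expansion. All 20 tilde functions decouple with one power of the coupling. Its exponent is the isolated lowest eigenvalue of the full-color kernel, divided by $\beta_0$, and we have bounded it to better than 1%. Negative momentum fractions and soft-gluon poles affect the coefficient of this power but leave the exponent unchanged.

The coefficients $Y_j$ are nonperturbative. Equations (6.1) and (6.3) show how measurements over a wide range of $Q$ can in principle separate them from the WW-type terms.

## A The kernel in the variables $v$ and $y$

In each integral of (3.3), take the argument $v$ of $c$ as the integration variable. The single integral gives $c(v)$ the weight $v^2/[\xi^2(\xi-v)]$ for $v<\xi$ and $\bar v/[\bar\xi(v-\xi)]$ for $v>\xi$.

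In the double integrals, fixing $v=\bar\alpha\xi+\beta\bar\xi$ restricts $\bar\alpha$ to the intervals $[v,\min(1,v/\xi)]$ and $[(v-\bar\xi)_+/\xi,\,v]$, respectively. Including the factor 2, the weights are

$$
\frac{\min(1,v/\xi)^2-v^2}{\bar\xi}\qquad\text{and}\qquad\frac{v^2-(v-\bar\xi)_+^2/\xi^2}{\bar\xi}. \tag{A.1}
$$

Multiplying all weights by $\bar\xi\xi/v$ gives (4.2). The diagonal terms in (4.1) are fixed by (3.4).

On $\psi$, the off-diagonal kernel is $-(\xi v)^{1/2}(N_cS_0+S_1/N_c)$. Let $y'=\ln(v/\bar v)$ and $d=y-y'>0$. Then $\xi-v=v\bar\xi(e^d-1)$ and $v/\xi=e^{-d}\bar v/\bar\xi$. The kernel becomes $-[N_c\kappa(d)+K]$, with

$$
\begin{aligned}
K={}&N_c\,\kappa(d)\Big[\Big(\frac{\bar v}{\bar\xi}\Big)^{1/2}-1\Big]+N_c\,\frac{v^{3/2}(1-\xi^2)}{\xi^{1/2}}\\
&+\frac{(\xi v)^{3/2}}{N_c}\Big[1-\mathbf 1_{y+y'>0}\,(1-e^{-y-y'})^2\Big].
\end{aligned}\tag{A.2}
$$

It is extended symmetrically to $y<y'$.

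For the diagonal term impose $|y-y'|>\epsilon$. To leading order in $\epsilon$, the two singular $\alpha$ integrals start at $\bar\xi\epsilon$ and $\xi\epsilon$. The coefficient of $\psi(y)$ in (3.3) is then $-2N_c\ln\epsilon-\nu\ln\bar\xi+o(1)$. Comparing with

$$2\int_\epsilon^\infty\kappa(t)\,dt=-2\ln\epsilon-4(1-\ln2)+o(1)$$

gives (4.4).

## B Estimates on the deformed contours

Let $\xi$ and $v$ correspond to $y_\theta(s)$ and $y_\theta(s')$. Put

$$D=|s-s'|,\qquad s_>=\max(s,s'),\qquad \varepsilon(s)=\min(1,e^s),$$

and $d=\operatorname{sgn}(s-s')\,[y_\theta(s)-y_\theta(s')]$. In (A.2) the indicator becomes $\mathbf 1_{s+s'>0}$.

Changing variables in (4.4) shows that $B_{\theta,a}$ is the sum of a multiplication operator and an integral operator:

$$
B^{\rm diag}(s)=N_c\int ds'\,\big[\dot y(s')\kappa(d)-\kappa(D)\big]-\nu(\ln\bar\xi+s_+), \tag{B.1}
$$

$$
B(s,s')=N_c\kappa(D)-\dot y(s)^{1/2}\dot y(s')^{1/2}\Big(\frac{\bar v}{\bar\xi}\Big)^a\big[N_c\kappa(d)+K\big]. \tag{B.2}
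$$

These expressions are holomorphic in $(\theta,a)$ and define the continued family.

**Bounds on the kernel.** Uniformly in the parameters, $|\xi|\asymp\varepsilon(s)$ and $|\bar\xi|\asymp\varepsilon(-s)$. Also $\operatorname{Re}d\ge D/2$ and $d=D+O(1)$, so

$$|\kappa(d)|\lesssim \frac{e^{-3D/2}}{\min(1,D)} .$$

The poles at $s=s'$ cancel in the integrand of (B.1), and also in $\dot y(s)^{1/2}\dot y(s')^{1/2}\kappa(d)-\kappa(D)$. Both differences vanish when $s,s'\le-s_0$. They are therefore $O(e^{-3D/2}\varepsilon(s_>))$. In particular, $B^{\rm diag}$ is bounded and tends to zero as $s\to-\infty$.

Since $d\ln\bar\xi/dy=-\xi$ and $\ln\bar\xi=-s_++O(\varepsilon(s))$, we have

$$\big|(\bar v/\bar\xi)^a-1\big|\lesssim\min(1,D)\,\varepsilon(s_>)\,e^{|a|D}. \tag{B.3}$$

For $s>s'$, the three terms of (A.2) are bounded by constants times

$$
e^{-D}\varepsilon(s),\qquad \varepsilon(s')^{3/2}\varepsilon(s)^{-1/2}\varepsilon(-s),\qquad \varepsilon(s)^{3/2}\varepsilon(s')^{3/2}\varepsilon(-s-s').
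$$

Checking the possible signs of $s$, $s'$ and $s+s'$ shows that each is at most $e^{-3D/4}\varepsilon(s)$. Combining these bounds with $|a|<5/8$ gives

$$|B(s,s')|\lesssim e^{-D/8}\,\varepsilon(s_>). \tag{B.4}$$

By Schur's test, $B_{\theta,a}$ is a uniformly bounded holomorphic family.

**Compactness.** For $s'<-n$ we have $\varepsilon(s_>)\le e^{(D-n)/16}$. Schur's test and the decay of $B^{\rm diag}$ then give $\|B_{\theta,a}\mathbf 1_{s<-n}\|\to0$ as $n\to\infty$.

At the other end, (4.5) gives $\|\mathbf 1_{s>n}\mathbb H_*^{-1/2}\|\le(\nu n)^{-1/2}$.

In between, $\mathbf 1_{|s|\le n}(\Lambda+1)^{-1/2}$ is compact, because the Fourier multiplier of $\Lambda$ tends to infinity. The operator $(\Lambda+1)^{1/2}\mathbb H_*^{-1/2}$ is bounded. Thus $B_{\theta,a}\mathbb H_*^{-1/2}$ is a norm limit of compact operators, and $B_{\theta,a}\mathbb H_*^{-1}$ is compact.
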